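\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\def\a{\alpha}
\def\b{\beta}
\def\g{\gamma}
\def\li{\langle}
\def\ri{\rangle}
\def\R{\mathbb{R}}
\DeclareMathOperator{\Hess}{Hess}

\begin{document}

\title[Yau's conjecture and isoparametric foliations]
{The first eigenvalue of minimal hypersurfaces foliated by isoparametric submanifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Yau's conjecture asserts that a closed embedded minimal hypersurface of $S^{n+1}$ has first eigenvalue $n$. We study minimal submanifolds that are unions of leaves of an isoparametric foliation. If each factor of the Weyl group is simply laced or has rank two, we show that every eigenfunction with eigenvalue below the dimension is constant on the leaves. We deduce Yau's conjecture for all minimal hyperspheres generated by suspending an isoparametric family of hypersurfaces, for the examples of Lai and Wei, and for all hypersurfaces invariant under an isotropy representation of type $A_3$, $D_4$, $E_6$, $E_7$ or $E_8$. We also prove the sharp logarithmic Sobolev inequality on every minimal isoparametric submanifold.
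\end{abstract}

\maketitle

\section{Introduction}

The first eigenvalue $\lambda_1(\Sigma)$ of a closed connected Riemannian manifold $\Sigma$ is the least positive eigenvalue of $-\Delta$. If $\Sigma^n$ is minimal in a unit sphere, then the coordinate functions have eigenvalue $n$. Yau \cite[Problem 100]{Y} conjectured that $\lambda_1(\Sigma)=n$ when $\Sigma$ is an embedded hypersurface. Choi and Wang \cite{CW} proved $\lambda_1\geq n/2$ (cf. \cite{Zh}, \cite{Yu} for recent refinements). Choe and Soret \cite{CS} verified the conjecture for many surfaces in $S^3$, by showing that a first eigenfunction with eigenvalue less than $2$ inherits the reflection symmetries of the surface. Isoparametric hypersurfaces were settled by Tang and Yan \cite{TY}, after work on homogeneous ones in \cite{MOU}, and another proof is given in \cite{GY}. The case of constant scalar curvature is treated in \cite{Ch}. A proof of the whole conjecture is claimed in \cite{Ze}, but the later papers just cited treat it as open.

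A submanifold of $\R^N$ with flat normal bundle is {\it isoparametric\/} if the shape operator of each parallel normal field has constant eigenvalues. The submanifolds parallel to a compact one, including the focal ones, are the leaves of an {\it isoparametric foliation\/} of $\R^N$. The leaves lie in concentric spheres, and the foliation has a Weyl group (cf. \cite{T}). We call a closed connected submanifold of $S^{N-1}$ {\it saturated\/} if it is a union of leaves, not all of them focal. A function is {\it basic\/} if it is constant on leaves.

Many embedded minimal hypersurfaces are saturated. An isoparametric hypersurface $M$ of the equator $S^n\subset S^{n+1}$ with $g\geq2$ principal curvatures determines a foliation of $S^{n+1}$, called its {\it suspension}. The leaf space is a lune of angle $\pi/g$, and a saturated hypersurface corresponds to a curve in the lune. The non-equatorial minimal hyperspheres of Hsiang \cite{H}, Ferus and Karcher \cite{FK} and Tomter \cite{To} arise in this way. So do the minimal embeddings of $S^1\times M$ found by Lai and Wei \cite{LW}. The Laplacian on basic functions is then an ordinary differential operator. The difficulty lies in the other functions. The leaves need not be homogeneous, and the Laplacians of different leaves need not commute, so one cannot separate variables.

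We show that these functions never have small eigenvalues. This plays the role that reflection symmetry has in \cite{CS}.

\begin{thm}\label{main}
Consider an isoparametric foliation whose Weyl group has no irreducible factor of type $F_4$ or $B_k$ with $k\geq3$. Let $\Sigma^n\subset S^{N-1}$ be a saturated minimal submanifold of any codimension. Then every eigenfunction of $\Sigma$ with eigenvalue less than $n$ is basic.
\end{thm}

The hypothesis holds for the suspension of every isoparametric hypersurface. We obtain the following cases of Yau's conjecture.

\begin{thm}\label{yau}
A closed embedded minimal hypersurface $\Sigma$ of $S^{n+1}$ has $\lambda_1(\Sigma)=n$ in each of the following cases:
\begin{enumerate}
\item $\Sigma$ is saturated for the suspension of an isoparametric hypersurface $M$ and contains a focal leaf. The last condition is automatic unless $\Sigma$ is diffeomorphic to $S^1\times M$.
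\item $\Sigma$ is saturated for such a suspension and corresponds to a closed curve on which the longitude has exactly two critical points.
\item $\Sigma$ is invariant under the isotropy representation on $\R^{n+2}$ of an irreducible symmetric space with restricted root system $A_3$, $D_4$, $E_6$, $E_7$ or $E_8$.
\end{enumerate}
\end{thm}

Case (1) contains the hyperspheres mentioned above. Case (2) contains the examples of \cite[Section 3]{LW}, whose curves are doubles of arcs on which the longitude has no interior critical point. Case (3) allows cohomogeneity up to $6$. For instance, it covers every embedded minimal hypersurface of $S^{247}$ invariant under the adjoint action of $E_8$.

For a single leaf we need no restriction on the Weyl group, and we prove more. The next theorem extends \cite{TY} to all codimensions and strengthens it in codimension one. Its proof uses no classification.

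\begin{thm}\label{lsi}
Let $M^d$ be a compact connected isoparametric submanifold that is minimal in the unit sphere, and let $\mu$ be its normalized volume. Then
\[
\int_M u^2\log u^2\,d\mu\leq \frac2d\int_M|\nabla u|^2\,d\mu
\qquad\text{whenever }\int_Mu^2\,d\mu=1 .
\]
The constant is sharp, and $\lambda_1(M)=d$.
\end{thm}

We do not prove Yau's conjecture for all saturated hypersurfaces. For example, for the recent hyperspheres of \cite{QWZ}, Theorem \ref{main} only reduces it to a problem on a two-dimensional quotient.

Section \ref{sec:pre} recalls the structure of isoparametric foliations. Section \ref{sec:leaf} treats a single leaf and proves Theorem \ref{lsi}. Section \ref{sec:sat} transfers the eigenvalue problem to the Weyl chamber. Theorem \ref{main} is proved in sections \ref{sec:ade} and \ref{sec:two}, and Theorem \ref{yau} in section \ref{sec:yau}.

\section{Preliminaries}\label{sec:pre}

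Our references for this section are \cite{T} and \cite{PT}. Let $M^d\subset\R^N$ be a compact connected isoparametric submanifold, not necessarily full. We place its center at the origin.

\subsection{Roots and parallel submanifolds}

Fix $p_0\in M$ and let $V$ be the normal space at $p_0$. For $x\in V$, let $\hat x:M\to\R^N$ be the parallel normal field with $\hat x(p_0)=x$. The leaves are the sets $M_x=\hat x(M)$.

The curvature distributions $E_\a$ are indexed by a set $R_+$ of unit vectors in $V$, the positive roots of the Weyl group $W$. We write $x_\a=\li x,\a\ri$ and $m_\a=\dim E_\a$, and $s_\a$ for the reflection in $\a^\perp$. The multiplicities are $W$-invariant, and $p_0$ lies in the chamber $C=\{x\mid x_\a>0 \text{ for all }\a\in R_+\}$. On $E_\a$, the differential $d\hat x$ is multiplication by $x_\a/\li p_0,\a\ri$. So $(x,p)\mapsto\hat x(p)$ identifies $C\times M$ with the union of the non-focal leaves, and the Euclidean metric and volume become
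\[
|dx|^2+\sum_\a x_\a^2\,g_\a,\qquad J(x)\,dx\,d\mu,\qquad J=\prod_\a x_\a^{m_\a}.
\]
Here $g_\a$ is a fixed metric on $E_\a$ and $\mu$ is a fixed measure on $M$. The focal leaves form the zero set of a polynomial on $\R^N$.

The mean curvature vector of $M_x$ in $\R^N$ at $x\in C$ is $-H(x)$, where
\[
H=\sum_\a\frac{m_\a\,\a}{x_\a}.\qquad\text{Set}\qquad
h_\a=\frac{\li H,\a\ri}{x_\a}=\sum_\b\frac{m_\b\li\a,\b\ri}{x_\a x_\b}.
\]
By the Gauss equation,
\begin{equation}\label{ric}
{\rm Ric}(M_x)=\bigoplus_\a\,(h_\a-x_\a^{-2})\,{\rm Id}_{E_\a}.
\end{equation}
We also have
\begin{equation}\label{HH}
\sum_\a m_\a h_\a=|H|^2=\sum_\a m_\a^2x_\a^{-2}.
\end{equation}
Indeed, the difference of the last two expressions, multiplied by $\prod x_\a$, is an anti-invariant polynomial of degree less than $|R_+|$.

\subsection{Slices and curvature spheres}

For $y\in V$, the components of the fibers of $\hat y:M\to M_y$ are called {\it slices}. They are isoparametric, and their roots are the roots orthogonal to $y$. The map $\hat y$ has constant normal Jacobian. Hence an integral inequality that holds on every slice holds on $M$.

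The slices with one root $\a$ are the leaves of $E_\a$, which we call {\it $\a$-spheres}. In $M_x$ they are totally geodesic round spheres of radius $x_\a$. The subspace $\bigoplus_{\b\neq\a}E_\b$ of $\R^N$ is constant along each $\a$-sphere, because it is a tangent space of $M_y$.

\subsection{The Weyl group and the Laplacians of the leaves}

The group $W$ acts on $M$ on the right and preserves $\mu$. We have
\[
\hat x(p\cdot w)=\widehat{wx}(p),\qquad E_\a(p\cdot w)=E_{w\a}(p),
\]
with the convention $E_{-\a}=E_\a$. The point $p\cdot s_\a$ is the antipode of $p$ on its $\a$-sphere. Put $(\sigma_\a\phi)(p)=\phi(p\cdot s_\a)$.

Let $L_\a$ be the non-negative Laplacian along the $\a$-spheres for the unit metric $g_\a$. On spherical harmonics of degree $l$ we have $L_\a=l(l+m_\a-1)$ and $\sigma_\a=(-1)^l$. Therefore
\begin{equation}\label{La}
L_\a\geq \tfrac12m_\a(1-\sigma_\a),\qquad L_\a^2\geq m_\a L_\a .
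\end{equation}
Moreover $\sigma_\a L_\b\sigma_\a=L_{s_\a\b}$. Set
\[
L(x)=\sum_\a x_\a^{-2}L_\a,\qquad L=\sum_\a L_\a .
\]
Then $-L(x)$ is the Laplacian of $M_x$. We write $\|\cdot\|$ and $(\cdot,\cdot)$ for the norm and inner product of $L^2(M,\mu)$.

\section{Bochner's formula for isoparametric submanifolds}\label{sec:leaf}

The term $-x_\a^{-2}$ in \eqref{ric} can make the Ricci curvature very negative. After integration it is absorbed by the Hessian along the $\a$-spheres. We first use this together with the method of Bakry and \'Emery \cite{BE}. The inequality on the circle below is from \cite{EY}.

\begin{proof}[Proof of Theorem \ref{lsi}]
If $f=u^2>0$ on the unit circle, then
\[
\int f\,((\log f)'')^2=4\int \Big(u''^2+\frac{u'^4}{3u^2}\Big)\geq4\int u'^2=\int f\,((\log f)')^2 .
\]
Average this over the great circles of the unit sphere $S^m$. For a symmetric form $B$, the mean of $B(e,e)^2$ over unit vectors $e$ is $(2|B|^2+({\rm tr}B)^2)/(m(m+2))\leq|B|^2/m$. Hence
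\[
\int_{S^m}f\,|\Hess\log f|^2\geq\int_{S^m}f\,|\nabla\log f|^2 .
\]
Now let $M=M_x$ be minimal. Then $H=d\cdot x$, so $h_\a=d$ for all $\a$. Apply the last inequality on all curvature spheres and use \eqref{ric}. For smooth $f>0$ on $M$ we get
\[
\int f\big(|\Hess\log f|^2+{\rm Ric}(\nabla\log f,\nabla\log f)\big)\geq d\,I(f),
\quad I(f)=\int f|\nabla\log f|^2 .
\]
Along the heat flow the left side equals $-\frac12\frac{d}{dt}I$, while $\frac{d}{dt}\int f\log f=-I$. So $I$ decays at least like $e^{-2dt}$, and $\int f\log f\leq I(f)/(2d)$ if $\int f=1$. This is the stated inequality. Linearizing at $u=1$ gives $\lambda_1\geq d$. The coordinate functions show that $\lambda_1=d$ and that the constant is sharp.
\end{proof}

We will also need a linear version that retains the mixed part of the Hessian.

\begin{lem}\label{boch}
Let $x\in C$ and $\phi\in C^\infty(M)$. Let $Y=\sum Y_\a$, with $Y_\a\in E_\a$, be the gradient of $\phi$ on $M_x$, regarded as a map into $\R^N$. Then
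\[
\|L(x)\phi\|^2\geq\sum_\a h_\a\|Y_\a\|^2+\sum_\a\frac{m_\a}{4x_\a^2}\|Y-\sigma_\a Y\|^2 .
\]
\end{lem}

\begin{proof}
By Bochner's formula and \eqref{ric},
\[
\|L(x)\phi\|^2=\|\Hess\phi\|^2+\sum_\a(h_\a-x_\a^{-2})\|Y_\a\|^2.
\]
Fix $\a$, and let $\phi^+=\frac12(\phi+\sigma_\a\phi)$. Bochner's formula on the $\a$-spheres gives
\begin{align*}
\|\Hess\phi|_{E_\a\times E_\a}\|^2-x_\a^{-2}\|Y_\a\|^2&=x_\a^{-4}(L_\a(L_\a-m_\a)\phi,\phi)\\
&\geq m_\a x_\a^{-4}(L_\a\phi^+,\phi^+)=\frac{m_\a}{4x_\a^2}\|Y_\a-\sigma_\a Y_\a\|^2 .
\end{align*}
Along an $\a$-sphere, $Z=Y-Y_\a$ is the projection of $Y$ onto a constant subspace. So its derivative along the sphere is the block of $\Hess\phi$ on $E_\a\times\bigoplus_{\b\ne\a}E_\b$. By \eqref{La} applied to $Z$, this block has squared norm at least $\frac{m_\a}{4x_\a^2}\|Z-\sigma_\a Z\|^2$. Since $Z-\sigma_\a Z$ is orthogonal to $Y_\a-\sigma_\a Y_\a$, the lemma follows by summing over $\a$.
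\end{proof}

\section{The Laplacian of a saturated minimal submanifold}\label{sec:sat}

Let $\Sigma^n$ be a saturated minimal submanifold of the unit sphere, and put $\Gamma=\Sigma\cap C$. Since $\Sigma$ is analytic and connected, $\Gamma\times M$ is an open subset of full measure in $\Sigma$. All integrals over $\Gamma$ are taken with the weight $J$. Let $\nabla$ and $\Delta_\Gamma$ be the gradient and the weighted Laplacian of $\Gamma$. The eigenvalue equation on $\Gamma\times M$ is
\begin{equation}\label{eig}
(L(x)-\Delta_\Gamma)\phi=\lambda\phi .
\end{equation}
Applied to the coordinate functions, it gives
\begin{equation}\label{min}
\Delta_\Gamma x=H-nx,\qquad\text{so}\qquad \Delta_\Gamma x_\a=(h_\a-n)x_\a .
\end{equation}

We use the classical ground state inequality. If $\psi>0$ and $\Delta_\Gamma\psi\leq(P-n)\psi$, then
\begin{equation}\label{gs}
\int_\Gamma|\nabla u|^2+P|u|^2\geq n\int_\Gamma|u|^2
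\end{equation}
for every compactly supported $u$ with values in a Hilbert space. It follows by expanding $\int\psi^2|\nabla(u/\psi)|^2\geq0$.

\begin{lem}\label{hardy}\hfill
\begin{enumerate}
\item Inequality \eqref{gs} holds with $P=h_\a$ for each $\a$.
\item Suppose that the roots span a plane, and let $\rho$ be the length of the projection of $x$ to this plane. Then \eqref{gs} holds with $P=(d+1)/\rho^2$.
\item There are $\chi_j\in C_c^\infty(\Gamma)$ with $0\leq\chi_j\leq1$, $\chi_j\to1$ pointwise and $\int_\Gamma|\nabla\chi_j|^2\to0$. If $m_\a\geq2$, then $\int_\Gamma x_\a^{-2}<\infty$.
\end{enumerate}
\end{lem}

\begin{proof}
For (1), take $\psi=x_\a$. For (2), let $x'$ be the projection and take $\psi=\rho$. Since $\li x',H\ri=d$,
\[
\rho\,\Delta_\Gamma\rho=\li x',\Delta_\Gamma x'\ri+|\nabla x'|^2-|\nabla\rho|^2\leq d-n\rho^2+1 .
\]
For (3), note that $U=-\log J$ is non-negative and proper on $\Gamma$. By \eqref{HH}, \eqref{min} and $|\nabla x_\a|\leq1$, we have $\Delta_\Gamma U\leq nd-\sum m_\a(m_\a-1)x_\a^{-2}$. So for every regular value $s$,
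\[
\int_{\{U=s\}}|\nabla U|+\int_{\{U<s\}}\sum_\a\frac{m_\a(m_\a-1)}{x_\a^2}\leq nd\int_\Gamma1<\infty .
\]
This proves the last assertion. By the coarea formula, $\int_{\{U<2j\}}|\nabla U|^2=O(j)$. Take $\chi_j=\chi(U/j)$, where $\chi=1$ on $[0,1]$ and $\chi=0$ on $[2,\infty)$.
\end{proof}

A reducible isoparametric submanifold is a product of irreducible ones. The submanifold $\Sigma$ is saturated for the foliation of $\R^N$ defined by each factor, and a function that is basic for each factor is basic. So in proving Theorem \ref{main} we may assume that $W$ is irreducible on the span of the roots. It is then of type $A$, $D$, $E$, $B_2$ or $G_2$.

\section{The simply laced case}\label{sec:ade}

Here $W$ has type $A$, $D$ or $E$, so all multiplicities have the same value $m$. For $\phi\in C^\infty(M)$ put $y_\a=(L_\a\phi,\phi)^{1/2}$. The main step is the following inequality.

\begin{prop}\label{key}
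For all $x\in C$ we have $(L\phi,L(x)\phi)\geq\sum_\a h_\a y_\a^2$.
\end{prop}

We begin with a lemma on the slices of type $A_2$.

\begin{lem}\label{cartan}
Suppose that $W$ has type $A_2$. Then $L$ commutes with each $L_\a$, and $L-L_\a\geq m/2$ on functions of mean zero.
\end{lem}

\begin{proof}
By Cartan's theorem \cite{C}, $M$ is the manifold of triples $(e_1,e_2,e_3)$ of points at mutually maximal distance in the projective plane $\mathbb FP^2$, where $\dim_\R\mathbb F=m$. The curvature spheres are obtained by fixing one $e_i$. The metric $\sum g_\a$ is normal homogeneous, so $L$ is the Casimir operator and commutes with the invariant operators $L_\a$.

Let $P_i$ be the orthogonal projection onto the functions of $e_i$. For $i\ne j$, the restriction of $P_i$ to functions of $e_j$ is the operator on $\mathbb FP^2$ that averages over the cut locus. Its eigenvalues are the values of the zonal spherical functions at maximal distance. In terms of Jacobi polynomials these are
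\[
\frac{P_l^{(m-1,\,m/2-1)}(-1)}{P_l^{(m-1,\,m/2-1)}(1)}=(-1)^l\prod_{r=0}^{l-1}\frac{m/2+r}{m+r}.
\]
So on functions of mean zero, $\|P_iP_j\|\leq\frac12$ and $P_i+P_j\leq\frac32$. For suitable $i,j$ we have $L-L_\a\geq m(2-P_i-P_j)$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{key}]
By \eqref{La}, $\|L_\a\phi\|^2\geq my_\a^2$. So it suffices to show
\begin{equation}\label{off}
\sum_{\a\neq\b}\frac{(L_\b\phi,L_\a\phi)}{x_\a^2}\geq\sum_{\a\neq\b}\frac{m\li\a,\b\ri}{x_\a x_\b}\,y_\a^2 .
\end{equation}
Group the pairs by the plane that they span. The roots in such a plane are the roots of a family of slices, so we need only prove \eqref{off} in types $A_1\times A_1$ and $A_2$. In the first case the slice is a product of spheres. The two operators commute, so the left side is non-negative, and the right side is zero.

In type $A_2$, let the roots be $\a,\b,\g=\a+\b$. Put $a=x_\a$, $b=x_\b$, $c=a+b$, and $F_\delta=((L-L_\delta)L_\delta\phi,\phi)$ for each root $\delta$. Then \eqref{off} reads
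\begin{equation}\label{A2}
\frac2m\Big(\frac{F_\a}{a^2}+\frac{F_\b}{b^2}+\frac{F_\g}{c^2}\Big)+\frac{y_\a^2}{bc}+\frac{y_\b^2}{ac}\geq\frac{y_\g^2}{ab}.
\end{equation}
Lemma \ref{cartan}, applied to $L_\delta^{1/2}\phi$, gives $F_\delta\geq\frac m2y_\delta^2$.

Next let $\phi^-=\frac12(\phi-\sigma_\a\phi)$. Since $\sigma_\a$ interchanges $L_\b$ and $L_\g$, the triangle inequality shows that $\|L_\b^{1/2}\phi^-\|$ and $\|L_\g^{1/2}\phi^-\|$ are both at least $\frac12|y_\g-y_\b|$. The operator $L_\b+L_\g\geq0$ commutes with $L_\a$, so by \eqref{La},
\[
F_\a\geq m\,((L_\b+L_\g)\phi^-,\phi^-)\geq\tfrac m2(y_\g-y_\b)^2 .
\]
In the same way $F_\b\geq\frac m2(y_\g-y_\a)^2$.

Put $u=\max(y_\a,y_\g-y_\b)$ and $v=\max(y_\b,y_\g-y_\a)$. The left side of \eqref{A2} is at least
\begin{multline*}
\frac{u^2}{a^2}+\frac{v^2}{b^2}+\frac{y_\g^2}{c^2}+\frac{y_\a^2}{bc}+\frac{y_\b^2}{ac}\\
=\frac a{bc}\Big(\frac{y_\a^2}a+\frac{v^2}b\Big)+\frac b{ac}\Big(\frac{u^2}a+\frac{y_\b^2}b\Big)+\frac1c\Big(\frac{u^2}a+\frac{v^2}b\Big)+\frac{y_\g^2}{c^2}.
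\end{multline*}
Each of $y_\a+v$, $u+y_\b$ and $u+v$ is at least $y_\g$. By the Cauchy--Schwarz inequality, each bracket is at least $y_\g^2/c$. So the total is at least $(\frac ab+\frac ba+2)\,y_\g^2/c^2=y_\g^2/(ab)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} in types $A$, $D$, $E$]
Let $\phi$ be an eigenfunction with eigenvalue $\lambda<n$. Let $D_\a\phi=x_\a Y_\a$ be its gradient along the unit $\a$-spheres. Then $y_\a=\|D_\a\phi\|$ is a bounded function on $\Gamma$. Multiply \eqref{eig} by $\chi_j^2L\phi$ and integrate:
\[
\lambda\sum_\a\int_\Gamma\chi_j^2y_\a^2=\int_\Gamma\chi_j^2(L\phi,L(x)\phi)+\sum_\a\int_\Gamma\big(\|\nabla(\chi_jD_\a\phi)\|^2-|\nabla\chi_j|^2y_\a^2\big).
\]
By Proposition \ref{key} and Lemma \ref{hardy}, the right side is at least $n\sum\int\chi_j^2y_\a^2-o(1)$. So all $y_\a$ vanish, and $\phi$ is constant on the non-focal leaves. By continuity it is basic.
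\end{proof}

\section{The rank two cases}\label{sec:two}

Now $W$ is dihedral of order $2g$, with $g=4$ or $6$. Call a closed subspace of $L^2(M)$ {\it good\/} if
\[
\int_\Gamma\|\nabla u\|^2+(L(x)u,u)\geq n\int_\Gamma\|u\|^2
\]
for all $u\in C_c^\infty(\Gamma\times M)$ such that each $u(x,\cdot)$ lies in the subspace. A bounded solution of \eqref{eig} with $\lambda<n$ and values in a good subspace vanishes. To see this, multiply the equation by $\chi_j^2\phi$ and integrate.

The group $W$ contains the element $\iota$ that acts as $-1$ on the plane of the roots. It acts on $M$ by $p\mapsto-p$, so it is induced by a linear isometry that preserves every leaf. Thus the even and odd parts of an eigenfunction under $\iota$ are eigenfunctions. We may also subtract from a bounded solution of \eqref{eig} its mean over $M$.

By \eqref{La},
\[
L(x)\geq T(x):=\sum_\a\frac{m_\a}{2x_\a^2}(1-\sigma_\a).
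\]
The operator $T(x)$ makes sense on any orthogonal representation of $W$. On the reflection representation $\R^2$ it is the matrix $A=\sum m_\a x_\a^{-2}\,\a\otimes\a$.

\begin{lem}\label{dih}\hfill
\begin{enumerate}
\item If $\xi,\eta$ are orthogonal positive roots, then $\li Av,v\ri\geq h_\xi v_\xi^2+h_\eta v_\eta^2$ for all $v\in\R^2$.
\item If $g=6$, then $T(x)\geq(d+1)/\rho^2$ on every irreducible representation other than the trivial and the reflection representation.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Up to sign, the other roots come in pairs $c\xi\pm s\eta$ with $c,s>0$. Such a pair contributes a positive multiple of $(cx_\xi+sx_\eta)^{-2}-(cx_\xi-sx_\eta)^{-2}<0$ to $\li A\xi,\eta\ri$. Since $Ax'=H$, the symmetric matrix $A-{\rm diag}(h_\xi,h_\eta)$ annihilates the positive vector $(x_\xi,x_\eta)$. Its off-diagonal entry is negative, so it is positive semidefinite.

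(2) All multiplicities equal $m$, and $d=6m$. We use the identity $\sum_{r=0}^2\sin^{-2}(\theta+r\pi/3)=9/\sin^23\theta$. A non-trivial character equals $-1$ on a class of three reflections, so $T\geq9m/\rho^2$ on it.

The remaining representation is the reflection representation of $W/\{1,\iota\}$. Combining orthogonal roots, we find that $\rho^2T/4$ is the matrix $A$ of type $A_2$ at a unit vector, with polar angle $\vartheta$ say. That matrix has trace $9m/\sin^23\vartheta$ and determinant $18m^2/\sin^23\vartheta$. Hence
\begin{equation}\label{A2bound}
A\geq\det A/{\rm tr}A=2m\qquad\text{in type $A_2$, at a unit vector.}
\end{equation}
So $T\geq8m/\rho^2\geq(d+1)/\rho^2$.
\end{proof}

For $g=4$, the only irreducible representation with $\iota=-1$ is the reflection representation. Hence, by Lemmas \ref{hardy} and \ref{dih}, {\it the space of odd functions is good for $g=4$ and $g=6$}. It remains to treat even eigenfunctions. When $g=6$ we have $m=1$ or $2$ by \cite{A}, so there are four cases.

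When $g=4$, each conjugacy class of positive roots is an orthogonal pair $\xi,\eta$. The other two roots contribute $\pm2m'/(x_\xi^2-x_\eta^2)$ to $h_\xi$ and $h_\eta$, where $m'$ is their multiplicity. So
\begin{equation}\label{sum}
h_\xi+h_\eta=m_\xi(x_\xi^{-2}+x_\eta^{-2})>0 .
\end{equation}
By Lemma \ref{hardy}(1), inequality \eqref{gs} holds with $P=\frac12(h_\xi+h_\eta)$.

\subsection{The case $g=4$ with both multiplicities at least $2$}

This case contains the inhomogeneous examples, and we use no classification. Let $\phi$ be an even eigenfunction with $\lambda<n$, and let $Y$ be its gradient along the leaves. It is bounded and odd. Multiply \eqref{eig} by $\chi_j^2L(x)\phi$ and integrate. We use
\[
\li\nabla(\psi^2F),\nabla F\ri=|\nabla(\psi F)|^2-|\nabla\psi|^2|F|^2
\]
with $\psi=\chi_j/x_\a$ and $F=D_\a\phi$. The terms containing $\nabla\chi_j$ tend to zero, because $1/x_\a\in L^2(\Gamma)$ by Lemma \ref{hardy}(3). Put $k_\a=h_\a-x_\a^{-2}$. Lemma \ref{boch} gives
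\begin{multline}\label{Yineq}
\lambda\int_\Gamma\chi_j^2\|Y\|^2+o(1)\\
\geq\int_\Gamma\|\nabla(\chi_jY)\|^2+\chi_j^2\sum_\a\Big(k_\a\|Y_\a\|^2+\frac{m_\a}{4x_\a^2}\|Y-\sigma_\a Y\|^2\Big).
\end{multline}

We evaluate the right side one $W$-orbit at a time. Fix $p\in M$ and a positive root $\xi$, and let $\eta$ be the positive root orthogonal to $\xi$. Let $f(w)$ be the projection of $Y(x,p\cdot w)$ to $E_\xi(p)$, so that $f(w)=Y_{w^{-1}\xi}(x,p\cdot w)$. Since $f(w\iota)=-f(w)$, there are unique $v,v'\in\R^2\otimes E_\xi(p)$, depending on $x$, with
\[
f(w)=\li\xi,wv\ri+\li\eta,wv'\ri .
\]
On the four elements with $w^{-1}\xi=\pm\xi$, the function $f$ takes the values $\pm v_\xi\pm v'_\eta$. On the other four it takes the values $\pm v_\eta\pm v'_\xi$.

Average over $w$, using that $\mu$ is $W$-invariant. Then $\|Y\|^2$ is obtained by summing $\frac12(|v|^2+|v'|^2)$ over $\xi$ and integrating over $p$, and similarly for $\|\nabla(\chi_jY)\|^2$. The sum over $\a$ in \eqref{Yineq} is obtained in the same way from $\frac12(Q+Q')$, where
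\begin{align*}
Q&=\li Av,v\ri+k_\xi|v_\xi|^2+k_\eta|v_\eta|^2,\\
Q'&=\li Av',v'\ri+k_\eta|v'_\xi|^2+k_\xi|v'_\eta|^2 .
\end{align*}
Keeping only the roots $\xi,\eta$ in $A$ gives $Q\geq h_\xi|v_\xi|^2+h_\eta|v_\eta|^2$. By Lemma \ref{dih}(1), equation \eqref{sum} and $m_\xi\geq2$,
\[
Q'\geq(h_\xi+h_\eta-x_\eta^{-2})|v'_\xi|^2+(h_\xi+h_\eta-x_\xi^{-2})|v'_\eta|^2\geq\tfrac12(h_\xi+h_\eta)|v'|^2 .
\]
So by \eqref{gs}, the right side of \eqref{Yineq} is at least $n\int\chi_j^2\|Y\|^2$. Hence $Y=0$, and $\phi$ is basic.

\subsection{The case $g=4$ with multiplicities $(1,q)$}

By Takagi's theorem \cite{Ta}, the leaves are the orbits of $O(2)\times O(q+2)$ on real $2\times(q+2)$ matrices, and $d=2q+2$. A non-focal leaf consists of the matrices
\[
Z=a\,e_1\otimes u+b\,e_2\otimes v,\qquad a>b>0,
\]
where $(e_1,e_2)$ is an oriented orthonormal basis of $\R^2$ and $u,v\in\R^{q+2}$ are orthonormal. The roots of multiplicity $1$ are $(a\pm b)/\sqrt2$, and those of multiplicity $q$ are $a$ and $b$.

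We decompose solutions under $O(q+2)$. The representations that occur are labelled by partitions $(l_1,l_2)$, and the Casimir eigenvalue is $c=l_1(l_1+q)+l_2(l_2+q-2)$. For even functions, $l_1+l_2$ is even. We show that each isotypic component of mean zero is good.

Suppose that $(l_1,l_2)\neq(0,0),(1,1)$. Then $c\geq2q+4>d+1$. If $G$ is the gradient of $\phi$ at the diagonal matrix $Z$, then the derivatives of $\phi$ along the standard basis of $\mathfrak{so}(q+2)$ are, up to sign, $aG_{12}-bG_{21}$, $aG_{1i}$ and $bG_{2i}$ for $i\geq3$, and zeros. The sum of their squares is at most $\rho^2|G|^2$. So $L(x)\geq c/\rho^2$, and Lemma \ref{hardy}(2) applies.

Functions of type $(0,0)$ depend only on the line $\R e_1$. Each curvature circle is mapped bijectively and with constant speed onto the circle of such lines. Hence $L_\a\geq1$ on functions of this type with mean zero, for both roots of multiplicity $1$. Functions of type $(1,1)$ are linear in $u\wedge v$, so $\sigma_\a=-1$ and $L_\a\geq q$ for both roots of multiplicity $q$. In either case \eqref{sum} gives $L(x)\geq h_\xi+h_\eta\geq\frac12(h_\xi+h_\eta)$ for one orthogonal pair $\xi,\eta$. So these components are good as well.

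\subsection{The case $g=6$, $m=1$}

By \cite{DN} and \cite{M1}, each non-focal leaf in the unit sphere $S^7$ is the preimage, under the Hopf fibration, of a Cartan hypersurface in $S^4(\frac12)$. The fibers are unit $3$-spheres, and averaging over them commutes with the Laplacian of the leaf. On even functions with mean zero on each fiber, the eigenvalues are at least $8$.

The other even functions come from the Cartan hypersurface $SO(3)/\mathbb Z_2^2$. There $L=l(l+1)/4$ on the component of spin $l$, and spin $1$ does not occur. Consider such a hypersurface in the unit sphere. For $l\geq3$ its eigenvalues are at least $3$, because $L(x)\geq L$. The component of spin $2$ is a multiple of the reflection representation of type $A_2$, so its eigenvalues are at least $2$ by \eqref{A2bound}. In $S^4(\frac12)$ these bounds are multiplied by $4$.

Hence $L(x)\geq8/\rho^2>(d+1)/\rho^2$ on even functions of mean zero, and this space is good.

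\subsection{The case $g=6$, $m=2$}

By \cite{M2}, $M$ is an adjoint orbit $G_2/T^2$, and $d=12$. Since $x_\a\leq\rho$, \eqref{La} gives
\[
L(x)\geq T(x)+\rho^{-2}\sum_\a\big(L_\a-(1-\sigma_\a)\big).
\]
The last sum is non-negative, commutes with $W$, and equals $L$ on $W$-invariant functions. By Lemmas \ref{hardy} and \ref{dih}, the space of all functions of mean zero is good if $L\geq13$ on the $W$-invariant ones. We show that $L\geq14$ there.

Let $\omega_1,\omega_2$ be the fundamental weights, normalized by $|\omega_1|^2=\frac23$, $\li\omega_1,\omega_2\ri=1$ and $|\omega_2|^2=2$. Write $L=L'+L''$ for the sums over the long and the short roots. By the Peter--Weyl theorem we may work in the zero weight space of an irreducible representation with highest weight $\tau\neq0$. There $2L'+\frac23L''$ is the Casimir operator of $G_2$, and $2L'$ is that of $SU(3)$. So
\[
L=\tfrac32\li\tau,\tau+2\omega_1+2\omega_2\ri-2L'.
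\]
Take a $W$-invariant eigenvector of $L'$. Then $\tau\neq\omega_1,\omega_2$, because $\iota=-1$ on those two zero weight spaces. If its eigenvalue is zero, the formula gives $L\geq14$, the minimum being at $\tau=2\omega_1$.

Otherwise some $L_\a$ with $\a$ long does not annihilate the vector. As the vector is fixed by $\sigma_\a$, it has a component of spin at least $2$ for the corresponding $SU(2)$. So $2\omega_2$ is a weight of the representation. The eigenvalue of $2L'$ is $\li\nu,\nu+2\omega_2\ri$ for some weight $\nu$, and this is at most $\li\tau,\tau+2\omega_2\ri$. Therefore
\[
L\geq\tfrac12|\tau|^2+\li\tau,3\omega_1+\omega_2\ri\geq\tfrac12|2\omega_2|^2+\li2\omega_2,3\omega_1+\omega_2\ri=14 .
\]
This completes the proof of Theorem \ref{main}. \qed

\section{Yau's conjecture for saturated hypersurfaces}\label{sec:yau}

A closed embedded minimal hypersurface of the sphere is connected, and it is not contained in the union of the focal leaves, which has codimension at least two. So Theorem \ref{main} applies in all three cases of Theorem \ref{yau}. It remains to show that a non-constant basic eigenfunction $\phi$ has eigenvalue $\lambda\geq n$.

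\subsection{Suspensions}

Write points of the lune as $(\rho e^{i\theta},t)$, where $\rho^2+t^2=1$ and $0<\theta<\pi/g$. The height $t$ is a basic eigenfunction with eigenvalue $n$. We may assume that it does not vanish identically, since otherwise $\Sigma$ is the equator.

Removing the focal leaves does not disconnect any connected open subset of $\Sigma$. Indeed, by Lemma \ref{hardy}(3), the characteristic function of a component of what remains is locally in $H^1$ with zero gradient. So the curve $\Gamma$ is connected. It is an open arc if $\Sigma$ contains a focal leaf. Otherwise it is a circle, and $\Sigma\cong S^1\times M$.

For arcs we use the two-piece property of Ros \cite{R}, in the form proved in all dimensions by Naff and Zhu \cite[Theorem 4]{NZ}: two compact properly embedded minimal hypersurfaces of a closed hemisphere, with boundaries on the equator, cannot be disjoint.

\begin{proof}[Proof of Theorem \ref{yau}(1)]
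We first check that $\Sigma$ is transverse to the equator. On $\Gamma$ the zeros of $t$ are simple, since $t$ solves a linear second order equation. Suppose that $\Sigma$ contains a focal leaf $F$ lying in the equator. The normal space of $F$ in $S^{n+1}$ is $\R^{m+1}\oplus\R\partial_t$ with $m\geq1$, and the leaves meet it in spheres parallel to $\R^{m+1}$ and centered on the $t$-axis. The only linear hyperplane that is a union of such spheres is $\R^{m+1}$. So near $F$, the hypersurface $\Sigma$ is the graph over the equator of an analytic function of the distance to $F$. It then touches the equator from one side, which contradicts the maximum principle.

By the two-piece property, $\{t>0\}$ and $\{t<0\}$ are connected in $\Sigma$, and hence in $\Gamma$. So $t$ has exactly one zero on $\Gamma$. The function $\phi$ has mean zero, so it vanishes at some point of $\Gamma$. This point cuts $\Gamma$ into two open arcs, and $t$ has no zero on one of them. On that arc apply \eqref{gs} with $\psi=|t|$, $P=0$ and $u=\chi_j\phi$, which is an $H^1$ limit of compactly supported functions. Letting $j\to\infty$ gives $\lambda\geq n$.
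\end{proof}

\begin{proof}[Proof of Theorem \ref{yau}(2)]
Parametrize the circle $\Gamma$ by arc length. Let $0=\nu_0<\nu_1\leq\nu_2\leq\cdots$ be the eigenvalues of $-\Delta_\Gamma$. The operator $\mathcal Au=-((Ju)'/J)'$ is self-adjoint for the weight $J$ and has the same eigenvalues. Its eigenfunctions are $1/J$ and the derivatives of the non-constant eigenfunctions of $\Delta_\Gamma$.

Write $x_\a=\rho\,|\sin(\theta-\theta_\a)|$ and put $y=\rho^2\theta'$. The angular component of \eqref{min} is $(Jy)'/J=\sum m_\a\cot(\theta-\theta_\a)$. Differentiating gives
\[
\mathcal Ay=\kappa y,\qquad \kappa=\sum_\a\frac{m_\a}{x_\a^2}\geq d+\sum_\a\cot^2(\theta-\theta_\a)\geq d+g(g-1)\geq n+1 .
\]
By hypothesis $y$ has exactly two zeros. On each of the two arcs between them, $|y|$ is a positive solution. So the Rayleigh quotient of $\mathcal A$ is at least $n+1$ on functions that vanish at both zeros. These functions form a subspace of codimension two, and therefore $\nu_2\geq n+1$. Since $n$ is an eigenvalue, $\nu_1=n$.
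\end{proof}

\subsection{Isotropy representations}

We follow the argument of Choi and Wang \cite{CW}, but keep the Hessian term that is discarded there.

\begin{proof}[Proof of Theorem \ref{yau}(3)]
Let $k$ be the rank, $r=|R_+|$ and $m$ the common multiplicity, so that $n=mr+k-2$. The hypersurface $\Sigma$ bounds two domains, and each is invariant under the connected isotropy group. Choose the domain $\Omega$ for which the boundary term $\int_\Sigma{\rm II}(\nabla\phi,\nabla\phi)$ in Reilly's formula is non-negative. Let $u$ be the harmonic extension of $\phi$ to $\Omega$. It is invariant, by uniqueness. Reilly's formula gives
\begin{equation}\label{reilly}
(2\lambda-n)\int_\Omega|\nabla u|^2\geq\int_\Omega|\Hess u|^2 .
\end{equation}
At a unit vector $x\in C$, the gradient $v=\nabla u$ lies in $V$ and is orthogonal to $x$. The Hessian equals $(v_\a/x_\a)\,{\rm Id}$ on $E_\a$. If $v\neq0$, the Cauchy--Schwarz inequality gives
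\[
|\Hess u|^2\geq m\sum_\a\frac{v_\a^2}{x_\a^2}\geq m\,\frac{\big(\sum v_\a^2\big)^2}{\sum v_\a^2x_\a^2},
\qquad\text{where}\quad\sum_\a v_\a^2=\frac rk|v|^2 .
\]

In types $D_4$, $E_6$, $E_7$ and $E_8$, the quartic $\sum\li\a,z\ri^4$ is a multiple of $|z|^4$. For $D_4$ this is a direct computation, and the other three groups have no basic invariant of degree four. Averaging over the sphere shows that the multiple is $3r/(k(k+2))$. Polarization then gives $\sum v_\a^2x_\a^2=r|v|^2/(k(k+2))$, so
\[
|\Hess u|^2\geq m\Big(r+\frac{2r}k\Big)|v|^2\geq n|v|^2,
\]
because $2r/k=6,12,18,30$ respectively.

In type $A_3$, take the roots $(e_i\pm e_j)/\sqrt2$ in $\R^3$. Then $\sum v_\a^2x_\a^2=\frac12(|v|^2-\sum v_i^2x_i^2)\leq\frac12|v|^2$. So $|\Hess u|^2\geq8m|v|^2\geq(6m+1)|v|^2=n|v|^2$.

In every case \eqref{reilly} gives $\lambda\geq n$.
\end{proof}

\end{document}
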